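\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{graham}{Graham's Theorem}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}

\title{Graham's Criterion for Egyptian Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1964 Graham determined which rationals are sums of distinct unit
fractions whose denominators are products of distinct terms of a
sequence $s_1,s_2,\dots$. He assumed that these products form a
complete set and that $s_{n+1}/s_n$ is bounded, and he left open
whether the second assumption is needed. We show that it is not. We
also show that his description holds, with no completeness assumption,
for every set of denominators that is closed under multiplication by
some integer $g\ge2$ and is not a finite union of geometric
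progressions of ratio $g$. This covers the integers with restricted
digits, in any base, whenever the digit $0$ is allowed.
\end{abstract}

\maketitle

\section{Introduction}

Any positive rational number is a sum of reciprocals of distinct
positive integers, and such a sum is called an Egyptian fraction. If
the denominators must come from a prescribed set $A$, the situation is
far less clear. Breusch \cite{Bre} and Stewart \cite{Ste} showed in
1954 that odd denominators suffice for every positive rational with odd
denominator, and Graham \cite{GraPow} found the rationals that can be
represented using $k$th powers. More recent work treats lacunary sets
\cite{vDK} and products of two distinct primes \cite{Li}.

Write $E(A)$ for the set of finite sums of reciprocals of distinct
elements of $A$, the empty sum included. A number $r\in E(A)$ has two
evident properties. It is {\it admissible}, meaning that it is a
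rational whose denominator divides the least common multiple of
finitely many elements of $A$. It is also {\it accessible}, meaning
that $E(A)$ meets $[r,r+\varepsilon)$ for every $\varepsilon>0$. We say
that $A$ satisfies {\it Graham's criterion} if, conversely, every
positive number with these two properties lies in $E(A)$.

Given a sequence $S=(s_1,s_2,\dots)$ of positive integers, let $M(S)$
be the set of products $s_{i_1}\cdots s_{i_m}$ with $m\ge1$ and
$i_1<\dots<i_m$. A set is {\it complete} if every sufficiently large
integer is a sum of distinct elements of it. The basic general result
on restricted denominators is the main theorem of \cite{Gra}.

\begin{graham}
If $M(S)$ is complete and $s_{n+1}/s_n$ is bounded, then $M(S)$
satisfies Graham's criterion.
\end{graham}

Graham left open whether the bound on $s_{n+1}/s_n$ is needed, and the
question is recorded as unresolved in his 2013 survey \cite{GraSur}.
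Our first purpose is to answer it.

\begin{theorem}\label{prodthm}
Let $S$ be any sequence of positive integers for which $M(S)$ is
complete. Then $M(S)$ satisfies Graham's criterion.
\end{theorem}

One may also ask how much multiplicative structure the criterion really
requires. Eppstein \cite{Epp} handled the sets that are closed under
doubling and contain a multiple of every integer, by an argument based
on binary expansions. The powers of an integer $g\ge3$ are not
complete, so that argument does not carry over to other multipliers.
Nevertheless, any single multiplier is enough.

\begin{theorem}\label{multthm}
Let $g\ge2$ be an integer, and let $A$ be a set of positive integers
with $gA\subset A$ that is not a finite union of geometric progressions
of ratio $g$. Then $A$ satisfies Graham's criterion. Moreover, $E(A)$
consists of the admissible rationals in a finite union of intervals
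$[\alpha,\beta)$, where $\beta=\infty$ is permitted.
\end{theorem}

For instance, $A$ may be the set of sums of two positive cubes, or any
multiplicative semigroup with two multiplicatively independent
elements. It may also be defined by conditions on digits, as in
Kempner's series \cite{Kem}.

\begin{corollary}\label{digits}
Fix a base $g\ge2$ and a set of at least two digits, one of them $0$.
Let $A$ be the set of positive integers written with these digits only.
Then $E(A)$ consists of all the rationals in a finite union of
intervals $[\alpha,\beta)$, and it contains every sufficiently small
positive rational. If $A$ is the set of positive integers with no
decimal digit $9$, then $E(A)$ contains every positive rational less
than $\sum_{a\in A}1/a=22.92\dots$.
\end{corollary}

The remaining hypotheses of the two theorems cannot be dropped. Graham
already noted this for completeness, and the sequence
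$S=(4,3,3,3,\dots)$ serves for both theorems. Here $M(S)$ is a union of
two progressions of ratio $3$. The number $1/2$ is admissible, and it
is accessible because
\[
\sum_{i=1}^{n+1}\frac1{3^i}+\frac1{4\cdot3^n}=\frac12+\frac1{12\cdot3^n}.
\]
A representation of $1/2$, multiplied by $4$, would give a finite sum
$2=\sum_{i\ge0}d_i3^{-i}$ with $d_i\in\{0,1,4,5\}$. No nonzero $d_i$ is
divisible by $3$, so the last nonzero one would have to be $d_0$, and
$d_0\ne2$.

Both theorems reduce to representing the small admissible rationals.
For Theorem \ref{prodthm}, we multiply through by $P_n=s_1\cdots s_n$.
We must then write every large integer up to a fixed fraction of $P_n$
as a sum of products formed from $s_1,\dots,s_n$ alone, whereas
completeness reaches only as far as $s_{n+1}$. The obstacle is that the
finitely many small integers which are not sums of products can
reappear as gaps at every later scale. Completeness forces the presence
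of a new product near any such gap, and we show that this product makes
the gap shallower by a fixed amount. The gaps therefore close after a
bounded number of rounds.

For Theorem \ref{multthm}, we select finitely many geometric
progressions in $A$ that are balanced at the primes dividing $g$. Once
denominators are cleared, these give a complete set. The primes not
dividing $g$ are removed from the denominator of the target by
subtracting a few very small terms, a device used for unrestricted
denominators by Martin \cite{Mar}.

Throughout, $\Sigma(D)$ denotes the set of finite sums of distinct
elements of $D$, including $0$. We write $v_\ell(n)$ for the exponent
of the prime $\ell$ in $n$, and $\Z[1/g]$ for the ring of rationals
whose denominators divide a power of $g$. We put
$e(\theta)=e^{2\pi i\theta}$ and let $\|\theta\|$ be the distance from
$\theta$ to the nearest integer.

\section{Preliminary Lemmas}

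We first reduce the problem to small rationals. Note that the
admissible rationals form an additive group.

\begin{lemma}\label{small}
Let $A$ be an infinite set of positive integers, and suppose that for
some $\eta>0$, every admissible rational in $(0,\eta)$ lies in $E(A)$.
Put $B=\{a\in A:a>1/\eta\}$ and $\tau=\sum_{b\in B}1/b\le\infty$. Then
$E(A)$ is the set of admissible rationals in the finite union
\[
J=\bigcup_{\alpha\in E(A\setminus B)}[\alpha,\alpha+\tau).
\]
In particular, $A$ satisfies Graham's criterion.
\end{lemma}

\begin{proof}
Since $B$ is infinite, every element of $E(B)$ is less than $\tau$, and
so $E(A)\subset J$. Conversely, write $B=\{b_1<b_2<\cdots\}$ and let
$x\in[0,\tau)$ be admissible. Take the largest $k\ge0$ with
$\sum_{i\le k}1/b_i\le x$. The difference $x-\sum_{i\le k}1/b_i$ is
admissible and less than $1/b_{k+1}<\eta$. It therefore lies in $E(A)$,
and the denominators representing it exceed $b_{k+1}$. Hence
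$x\in E(B)$, which proves the first assertion. Finally, $J$ contains
the limit of any nonincreasing sequence of its points, so it contains
every accessible number.
\end{proof}

The next lemma is a form of the greedy algorithm that keeps the
remainder well below the terms used.

\begin{lemma}\label{greedy}
Let $D$ be a set of positive integers, $C$ a positive integer, and
$X\le\infty$. Suppose that $\sum_{d\in D,\,d\le v}d\ge v$ for every
integer $v$ with $C\le v<X$. Then every integer $a$ with $0\le a<X$ can
be written as
\[
a=\rho+\sum_{d\in U}d,\qquad U\subset D,\quad 0\le\rho<C,
\]
where either $\rho=0$ or every element of $U$ is at least $\rho+2$.
\end{lemma}

\begin{proof}
We argue by induction on $a$. If $a<C$, take $U$ empty. Otherwise let
$d_1>\dots>d_m$ be the elements of $D$ not exceeding $a$, so that their
sum is at least $a$. Let $k\ge1$ be the largest index with
$d_1+\dots+d_k\le a$, and put $a_1=a-(d_1+\dots+d_k)$. If $a_1=0$ we
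are done. If not, then $k<m$ and $a_1<d_{k+1}$, whence $a_1\le d_k-2$.
Apply the induction hypothesis to $a_1$. The resulting terms and
remainder are at most $a_1$, so we may adjoin $d_1,\dots,d_k$.
\end{proof}

We also need a standard fact about subset sums. For a prime modulus it
follows from the Cauchy--Davenport theorem (compare \cite[Lemma
2]{Mar}).

\begin{lemma}\label{residues}
Let $G\ge2$ and $c_1,\dots,c_k$ be integers. Suppose that for each
prime $\ell\mid G$, there are at least $G$ indices $j$ with
$\ell\nmid c_j$. Then every residue class modulo $G$ contains
$\sum_{j\in I}c_j$ for some $I\subset\{1,\dots,k\}$.
\end{lemma}

\begin{proof}
For a set $I$ of indices, let $R(I)\subset\Z/G\Z$ be the set of subset
sums of the $c_j$ with $j\in I$. Starting from $I=\emptyset$, we
enlarge $I$ while keeping $|R(I)|>|I|$. If $R(I)\ne\Z/G\Z$, then
$|I|<G$. Also $\{z:R(I)+z=R(I)\}$ is then a proper subgroup, so it
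consists of multiples of some prime $\ell\mid G$. Choose $j\notin I$
with $\ell\nmid c_j$. Then $R(I\cup\{j\})=R(I)\cup(R(I)+c_j)$ is
strictly larger than $R(I)$. The process can stop only when
$R(I)=\Z/G\Z$.
\end{proof}

\section{Sets of Products}\label{prodsec}

In this section, $2\le s_1\le s_2\le\cdots$ is a sequence of integers
for which $s_{n+1}/s_n$ is unbounded. Put $P_n=s_1\cdots s_n$. Let
$M_n$ be the set of products $\prod_{i\in I}s_i$ with
$I\subset\{1,\dots,n\}$, including the empty product $1$, and let
$M=\bigcup_nM_n$. Different sets $I$ are allowed to give the same
product. We assume that $M$ is complete, and we fix an integer $C\ge2$
such that $\Sigma(M)$ contains every integer $a\ge C$. Because the
sequence is nondecreasing,
\begin{equation}\label{early}
M\cap[1,s_{n+1})\subset M_n.
\end{equation}
For real $u\ge1$ define
\[
F_n(u)=1+\sum_{d\in M_n,\ d\le u}d.
\]
Given $\lambda\ge0$ and $Y\ge1$, we denote by $H(n;\lambda,Y)$ the
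assertion that
\[
F_n(u)\ge\lambda u\quad\text{for all real $u$ with }C\le u\le P_n/Y.
\]

\begin{lemma}\label{basic}
Let $n\ge1$ and $s=s_{n+1}$. Then:
\begin{enumerate}
\item[\rm(a)] if $u\ge C$ and $M\cap[1,u]\subset M_n$, then $F_n(u)>u$;
\item[\rm(b)] if $u\ge s>C$, then $F_{n+1}(u)\ge sF_n(u/s)$;
\item[\rm(c)] if $s>C$ and $P_n/s\ge CY$, then $H(n;\lambda,Y)$ implies
$H(n+1;\lambda,Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In part (a), the integer $\lfloor u\rfloor$ is a sum of distinct
elements of $M\cap[1,u]$, so $F_n(u)\ge1+\lfloor u\rfloor$.

In part (b), the elements $sd$ with $d\in M_n$ and $d\le u/s$ have sum
$s(F_n(u/s)-1)$. The elements of $M_n$ below $s$ are different from
these. Their sum is at least $s-1$, by \eqref{early} and the fact that
$s-1\in\Sigma(M)$. Adding the two contributions gives (b).

For part (c), let $C\le u\le P_{n+1}/Y$. If $u\le P_n/Y$, then
$F_{n+1}(u)\ge F_n(u)\ge\lambda u$. Otherwise $C\le u/s\le P_n/Y$, and
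(b) gives $F_{n+1}(u)\ge sF_n(u/s)\ge\lambda u$.
\end{proof}

The main step is to raise $\lambda$ all the way to $1$.

\begin{lemma}\label{close}
Suppose that $P_n/s_{n+1}\to\infty$. Then there is a number $Y\ge1$
such that $H(n;1,Y)$ holds for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Call $\lambda\in[0,1]$ {\it attainable} if, for some $Y$, the assertion
$H(n;\lambda,Y)$ holds for all large $n$. Certainly $0$ is attainable.
It suffices to show that if $\lambda$ is attainable, then so is
\[
\lambda'=\min\Big\{1,\lambda+\frac1{2C}\Big\}.
\]

Choose $Y$ and $n_0$ so that for every $j\ge n_0$,
\begin{equation}\label{nzero}
H(j;\lambda,Y)\text{ holds},\qquad s_{j+1}>C,\qquad P_j/s_{j+1}\ge C^2Y.
\end{equation}
Put $Y'=P_{n_0}$. Choose $N>n_0$ with $s_{N+1}\ge Cs_N$, and so large
that $P_n/s_{n+1}\ge CY'$ for all $n\ge N$. By Lemma \ref{basic}(c), it
is enough to prove $H(N;\lambda',Y')$.

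Write $Q_j=P_N/P_j$ for $n_0\le j\le N$, and let $C\le u\le Q_{n_0}$.
Let $j\ge n_0$ be the least index with $Q_j\le u$, and put
$c=u/Q_j\ge1$. Then $c=1$ if $j=n_0$, and $c<s_j$ otherwise. Repeated
use of Lemma \ref{basic}(b) gives
\begin{equation}\label{iterate}
F_N(u)\ge Q_iF_i(u/Q_i)\qquad(j\le i\le N).
\end{equation}
If $c\ge C$, then $F_j(c)>c$ by \eqref{early} and Lemma \ref{basic}(a),
so \eqref{iterate} gives $F_N(u)>u$.

We may therefore suppose that $c<C$, which forces $j<N$. Put
$s=s_{j+1}$, so that $u/Q_{j+1}=cs$. If $M\cap[1,cs]\subset M_j$, then
$F_{j+1}(cs)>cs$ by Lemma \ref{basic}(a), and again \eqref{iterate}
gives $F_N(u)>u$.

In the remaining case there is an element $m\in M\setminus M_j$ with
$m\le cs$. We can write $m=td$, where $t=s_k$ for some $k>j$ and
$d\in M$. Since $t\ge s$, we have $d\le c<s$, so $d\in M_j$ by
\eqref{early}. Also
\[
t<Cs\le Cs_N\le s_{N+1},
\]
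so $k\le N$. It follows that $M_N$ contains both the set $(Q_j/t)M_j$
and the number $Q_jd\le u$. This number does not belong to that set,
because $td\notin M_j$. Consequently
\[
F_N(u)\ge\frac{Q_j}t\big(F_j(ct)-1\big)+Q_j.
\]
By \eqref{nzero} we have $C<ct<C^2s\le P_j/Y$, and so
$F_j(ct)\ge\lambda ct$. Since $t\ge2$ and $Q_j>u/C$, we conclude that
\[
F_N(u)\ge\lambda u+Q_j\Big(1-\frac1t\Big)
\ge\Big(\lambda+\frac1{2C}\Big)u.
\]
Thus $F_N(u)\ge\lambda'u$ in every case.
\end{proof}

Together with Lemma \ref{greedy}, this represents integers up to a
bounded error. A large jump in the sequence lets us remove the error.

\begin{lemma}\label{exact}
There is a number $Y\ge1$ such that, for infinitely many $n$, the set
$\Sigma(M_n)$ contains every integer $a$ with $C\le a<P_n/Y$.
\end{lemma}

\begin{proof}
If $P_n/s_{n+1}$ is bounded along a subsequence, the assertion follows
at once from \eqref{early}. Otherwise, take $Y$ from Lemma \ref{close}.
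There are infinitely many $n$ for which $H(n;1,Y)$ holds and
$s=s_{n+1}$ satisfies
\[
s>C,\qquad s_{n+2}\ge(C+1)s.
\]
We fix such an $n$ and prove the assertion for $n+1$. Let
$C\le a<P_{n+1}/Y$. By \eqref{early}, we may assume that
$a\ge s_{n+2}$.

We first deal with the residue of $a$ modulo $s$. Let $c\in[0,s)$ be
this residue. If $c\in\Sigma(M)$, put $c'=c$. If not, put $c'=s+c$.
Then $c'\in\Sigma(M)$, and a representation of $c'$ cannot use the term
$s$, since $c\notin\Sigma(M)$. In either case $c'<2s$, and $c'$ is a
sum of distinct elements of $M_{n+1}$, none of them divisible by $s$.

The integer $a'=(a-c')/s$ lies in $[0,P_n/Y)$. If $v$ is an integer
with $C\le v<P_n/Y$, then applying $H(n;1,Y)$ at a point slightly above
$v$ gives $F_n(v)\ge v+1$. Hence Lemma \ref{greedy} applies with
$D=M_n$ and $X=P_n/Y$, and it yields $a'=\rho+\sum_{d\in U}d$. Thus
\[
a=(s\rho+c')+\sum_{d\in U}sd,
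\]
where the numbers $sd$ are distinct elements of $M_{n+1}$. If $\rho=0$,
then $a\in\Sigma(M_{n+1})$ by the choice of $c'$. If $\rho>0$, then
\[
C\le s\rho+c'<s(\rho+2)\le s_{n+2}.
\]
So $s\rho+c'\in\Sigma(M_{n+1})$ by \eqref{early}. The terms
representing it are smaller than every $sd$ with $d\in U$, because
$d\ge\rho+2$. Again $a\in\Sigma(M_{n+1})$.
\end{proof}

\section{Unions of Geometric Progressions}

In this section we fix an integer $g\ge2$ and put $G=g^4$. We prove
that certain sets are complete by dividing them into parts, some having
subset sums with bounded gaps and others having well-distributed subset
sums. This is the strategy of Bergelson and Simmons \cite{BS}, and the
use of Fourier analysis in such problems goes back to Cassels
\cite{Cas}. We give a short proof of the version we need.

\begin{lemma}\label{fourier}
Let $X_1$, $X_2$, and $W$ be sets of nonnegative integers, and let $C$
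be a positive integer. Suppose that for $i=1,2$, every nonnegative
integer lies in $X_i+\{0,\dots,C-1\}$. Suppose also that there are
finitely supported probability measures $\nu_m$ on $W$ such that
\[
\widehat\nu_m(\theta)=\sum_w\nu_m(w)e(w\theta)\to0\qquad(m\to\infty)
\]
for every real $\theta\notin\Z$. Then $X_1+X_2+W$ contains every
sufficiently large integer.
\end{lemma}

\begin{proof}
Suppose that infinitely many positive integers $N$ are missed. For each
of them, put $f_i(\theta)=\sum_{x\in X_i,\,x\le N}e(x\theta)$, and
define a complex measure on $\R/\Z$ by
\[
d\mu_N=N^{-1}f_1(\theta)f_2(\theta)e(-N\theta)\,d\theta.
\]
By the Cauchy--Schwarz inequality and Parseval's identity, its total
variation is at most $2$. We pass to a subsequence along which $\mu_N$
has a weak-$*$ limit $\mu$. For integers $w\ge0$,
\[
\phi(w):=\int e(w\theta)\,d\mu
=\lim_N\frac1N\#\{(x_1,x_2)\in X_1\times X_2:x_1+x_2=N-w\}.
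\]
Thus $\phi\ge0$, and $\phi$ vanishes on $W$. By dominated convergence,
\[
\mu(\{0\})=\lim_m\int\widehat\nu_m\,d\mu
=\lim_m\sum_w\nu_m(w)\phi(w)=0.
\]

On the other hand, fix $w_0\ge0$. At least $(N-w_0)/C$ elements $x_1$
of $X_1$ are at most $N-w_0$. For each of them there is an
$x_2\in X_2$ with $w_0\le N-x_1-x_2<w_0+C$. So the sum of $\phi$ over
any $C$ consecutive nonnegative integers is at least $1/C$. Dominated
convergence now gives
\[
\mu(\{0\})=\lim_{T\to\infty}\frac1T\sum_{0\le w<T}\phi(w)\ge\frac1{C^2},
\]
a contradiction.
\end{proof}

We say that two positive integers are in the same {\it class} if their
ratio is $g^i$ for some $i\in\Z$.

\begin{lemma}\label{complete}
Let $c_1,\dots,c_k$ be positive integers in distinct classes, with
greatest common divisor $1$. Suppose that for each prime $\ell\mid g$,
at least $G$ of them are not divisible by $\ell$. Then the set
$\{c_jg^i:1\le j\le k,\ i\ge0\}$ is complete.
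\end{lemma}

\begin{proof}
The set is the disjoint union of the four sets
\[
D_h=\{c_jg^hG^i:1\le j\le k,\ i\ge0\}\qquad(0\le h\le3).
\]
For large $v$, each of the $k\ge G$ progressions making up $D_h$ meets
$(v/G,v]$. So the elements of $D_h$ up to $v$ have sum at least $v$. By
Lemma \ref{greedy}, the sets $X_1=\Sigma(D_1)$ and $X_2=\Sigma(D_2)$
satisfy the first hypothesis of Lemma \ref{fourier} for some $C$. It
remains to construct the measures $\nu_m$ on $W=\Sigma(D_0\cup D_3)$.

Applying Lemma \ref{residues} to one base-$G$ digit at a time, we see
that $\Sigma(D_0)$ meets every residue class modulo $G^m$. Let $w_0$ be
uniformly distributed on a complete residue system modulo $G^m$
contained in $\Sigma(D_0)$. Independently, let $w_3$ be the sum of a
uniformly random subset of the $m$ smallest elements $t_1,\dots,t_m$ of
$D_3$. We take $\nu_m$ to be the distribution of $w_0+w_3$.

Let $\theta\notin\Z$. If $\theta\in\Z[1/g]$, then $G^m\theta\in\Z$ for
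large $m$. In that case $e(w_0\theta)$ has mean zero, and so
$\widehat\nu_m(\theta)=0$. If $\theta\notin\Z[1/g]$, then
$c_j\theta\notin\Z[1/g]$ for some $j$, since the $c_j$ have greatest
common divisor $1$. The numbers $\delta_i=\|c_jg^3G^i\theta\|$ are then
all positive, and $\delta_{i+1}=G\delta_i$ whenever $\delta_i<1/(2G)$.
Hence $\delta_i\ge1/(2G)$ infinitely often, and
\[
|\widehat\nu_m(\theta)|\le\prod_{i\le m}|\cos\pi t_i\theta|\to0.
\]
The result now follows from Lemma \ref{fourier}.
\end{proof}

When $g$ has several prime factors, the divisibility hypothesis of
Lemma \ref{complete} has to be arranged for all of them at once. An
extremal argument does this.

\begin{lemma}\label{balance}
Let $A$ be as in Theorem \ref{multthm}. There are elements
$b_1,\dots,b_k$ of $A$ in distinct classes, with least common multiple
$L$, such that for each prime $\ell\mid g$, at least $G$ of the numbers
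$L/b_j$ are not divisible by $\ell$.
\end{lemma}

\begin{proof}
The elements of $A$ in any one class form a geometric progression of
ratio $g$, so $A$ meets infinitely many classes. Let $\omega$ be the
number of primes $\ell\mid g$, and put $k=\omega G$. By the pigeonhole
principle, we can choose $a_1,\dots,a_k\in A$ in distinct classes such
that
\[
v_\ell(a_j)=\rho_\ell+v_\ell(g)w_{j\ell}\qquad(\ell\mid g),
\]
where the $w_{j\ell}$ are nonnegative integers and $\rho_\ell$ does not
depend on $j$.

For an integer vector $V=(V_\ell)_{\ell\mid g}$, define
\[
h_j(V)=\min_\ell\,(V_\ell-w_{j\ell}),\qquad
\Phi(V)=\sum_{j=1}^kh_j(V)-G\sum_\ell V_\ell.
\]
Since $h_j(V)\le\omega^{-1}\sum_\ell V_\ell$, the integer $\Phi(V)$ is
never positive, and so $\Phi$ attains a maximum. Adding $1$ to every
coordinate of $V$ leaves $\Phi$ unchanged. We may therefore choose a
maximizing $V$ for which every $h_j=h_j(V)$ is nonnegative.

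Let $k_\ell$ be the number of $j$ with $h_j=V_\ell-w_{j\ell}$. Lowering
the single coordinate $V_\ell$ by $1$ changes $\Phi$ by $G-k_\ell$, so
$k_\ell\ge G$. Now put $b_j=a_jg^{h_j}\in A$. Then
\[
v_\ell(b_j)\le\rho_\ell+v_\ell(g)V_\ell,
\]
with equality for $k_\ell$ values of $j$. For these $j$ we have
$v_\ell(b_j)=v_\ell(L)$, as required.
\end{proof}

\section{Construction of the Representations}

We begin with Theorem \ref{prodthm}. The set $M(S)$ is unchanged if we
reorder $S$, or if we delete all but one of the terms equal to $1$.
Since $M(S)$ is infinite, infinitely many terms exceed $1$.

Suppose first that some value $g>1$ occurs infinitely often. Before
each term $s_n$, insert a run $g,g^2,\dots,g^k$ with $g^k\ge s_n$. This
does not change $M(S)$, and the ratio of each term to its predecessor
is now at most $g$. So Graham's Theorem applies.

Otherwise, the terms exceeding $1$ can be arranged in a nondecreasing
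sequence, which we rename $s_1,s_2,\dots$. If $s_{n+1}/s_n$ is bounded,
then Graham's Theorem applies again, with a $1$ placed in front if $S$
contained one. If it is unbounded, we are in the setting of Section
\ref{prodsec}, with $M=M(S)\cup\{1\}$.

In this last case, take $Y$ from Lemma \ref{exact}, and let
$x\in(0,1/Y)$ be admissible. For all large $n$, the number $xP_n$ is an
integer in $[C,P_n/Y)$. Hence for some $n$ there is a set
$U\subset M_n$ with $xP_n=\sum_{d\in U}d$, that is,
\[
x=\sum_{d\in U}\frac1{P_n/d}.
\]
The denominators $P_n/d$ are distinct elements of $M_n$. They exceed
$1$ because $x<1$, so they lie in $M(S)$. By Lemma \ref{small}, this
proves Theorem \ref{prodthm}.

We turn to Theorem \ref{multthm}. Take $b_1,\dots,b_k$ and $L$ from
Lemma \ref{balance}, and call the classes of the $b_j$ {\it principal}.
Put
\[
c_j=L/b_j,\qquad\eta=1/\max_jb_j,\qquad\Lambda=L^{-1}\Z[1/g].
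\]
The $c_j$ lie in distinct classes and have greatest common divisor $1$,
so they satisfy the hypotheses of Lemma \ref{complete}.

First let $x\in\Lambda\cap(0,\eta)$. For large $n$, the number $xLg^n$
is a large integer, and hence a sum of distinct numbers $c_jg^i$.
Dividing by $Lg^n$ expresses $x$ as a sum of distinct numbers
$1/(b_jg^{n-i})$. Each of these is at most $x<1/b_j$, so $i<n$ and
$b_jg^{n-i}\in A$. Thus $x$ has a representation that uses only
elements of $A$ in principal classes.

Now let $x\in(0,\eta)$ be any admissible rational. It is an integer
combination of finitely many numbers $1/a$ with $a\in A$. Collecting
terms by class, we obtain
\[
x=x_0+\frac{z_1}{a_1}+\dots+\frac{z_m}{a_m},
\]
where $x_0\in\Lambda$, each $z_l\in\Z[1/g]$, and the $a_l\in A$ lie in
distinct classes that are not principal. The ring
$\Z[1/g]/a_l\Z[1/g]$ is a finite quotient of $\Z$ in which $g$ is a
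unit. So we can choose integers $h_l\ge1$ and $y_l\ge0$ with
$g^{h_l}\equiv1$ and $y_l\equiv z_l$ in this ring. For every $n\ge0$ we
then have
\[
\sigma_l:=\sum_{n\le i<n+y_l}\frac1{a_lg^{ih_l}}
\equiv\frac{z_l}{a_l}\pmod{\Z[1/g]}.
\]
For large $n$, the difference $x-\sigma_1-\dots-\sigma_m$ therefore
lies in $\Lambda\cap(0,\eta)$. We represent it using principal classes.
The denominators in the $\sigma_l$ are distinct elements of $A$ from
other classes, so $x\in E(A)$. By Lemma \ref{small}, this proves
Theorem \ref{multthm}.

It remains to deduce Corollary \ref{digits}. Since the digit $0$ is
allowed, we have $gA\subset A$. Let $d$ be a nonzero allowed digit, and
put $R_i=(g^i-1)/(g-1)$ for $i\ge1$. The numbers $dR_i$ belong to $A$,
and they lie in distinct classes because the $R_i$ are coprime to $g$.
So Theorem \ref{multthm} applies. By the pigeonhole principle, every
positive integer divides some $d(R_j-R_i)$ with $j>i$. This number
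belongs to $A$, so every rational is admissible. The first assertion
follows.

For the integers with no decimal digit $9$, each element is at most
twice the preceding one. Each term of the series $\sum_{a\in A}1/a$ is
therefore at most the sum of the later terms. By the greedy algorithm,
$E(A)$ is dense in $[0,T]$, where $T=22.92\dots$ is the sum of the
series (see \cite{Bai} for its value). A finite union of intervals
$[\alpha,\beta)$ with closure $[0,T]$ must equal $[0,T)$, and the
corollary follows.

\section{Prospects for Further Results}

Theorem \ref{prodthm} removes the second hypothesis of Graham's Theorem
entirely. Theorem \ref{multthm} removes the first as well, provided
that some value $g>1$ occurs infinitely often in $S$ and $M(S)$ is not
a finite union of progressions of ratio $g$. We do not know whether
completeness can also be dropped when $s_n\to\infty$ with bounded
ratios.

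Corollary \ref{digits} depends on the digit $0$, which supplies
arbitrarily large denominators with no new prime factors. Our argument
does not apply to digit sets that omit $0$, or to palindromes. For such
sets the small correcting terms bring in large primes of their own, and
these would have to be cancelled in turn.

Finally, Lemma \ref{fourier} rests on compactness, so our proof of
Theorem \ref{multthm} gives no explicit bound for the denominators
used. It would be interesting to determine how large they must be, in
terms of the denominator of the target, when the digits are restricted.

\end{document}
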